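\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dr}{\mathbf{r}}
\newcommand{\dl}{\mathbf{l}}
\newcommand{\NM}{\mathbb{N}_M}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_M}
\newcommand{\Sem}{\mathbb{S}_M}
\newcommand{\Scott}{\mathbf{FinScottL}_{!_M}^{\mathit{op}}}
\newcommand{\opg}{\mathbf{OPG}_M}
\newcommand{\ropg}{\mathbf{OPG}^{\dr}_M}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}_M}
\newcommand{\Wr}{\mathcal{W}^{\dr}_M}
\newcommand{\Real}{\mathcal{R}_M}
\newcommand{\sem}[1]{\llbracket #1\rrbracket_M}
\newcommand{\A}{\mathcal{A}}
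\newcommand{\B}{\mathcal{B}}
\newcommand{\up}{{\uparrow}}
\newcommand{\nd}[2]{\mathrm{n}^{w,u}_{#1,#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\leaves}{leaves}

\title{A Short Proof of Compositionality for Open Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe, Eberhart, Asada and Hasuo showed that a parity game presented by a string diagram can be solved by interpreting the diagram in a compact closed category of relations. In this paper, we give a short proof of their theorem in its full generality. We observe that the solution of an open parity game is the trace, over its internal positions, of its one-step relation. Connecting open ends is another trace of the same relation, so compositionality amounts to exchanging two traces. This exchange is one of the laws that make the semantic category traced. We also prove it directly, so that no result on solving parity games is assumed.
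\end{abstract}

\section{Introduction}

\emph{Parity games} underlie model checking for fixed point logics, and the games that arise there are often assembled from smaller parts. A \emph{compositional} solution computes a summary of each part and finds the winner from these summaries alone.

Watanabe, Eberhart, Asada and Hasuo~\cite{WEAH21} gave such a solution in categorical terms. Their \emph{open parity games} have entries and exits along which they can be connected, and they form a compact closed category $\opg$. Games are written as string diagrams, which form a prop $\F$. Summaries live in a category built from the finitary semantics of Grellois and Melli\`es~\cite{GM15}. The main theorem of~\cite{WEAH21} (Thm.~5.10 there) says that Fig.~\ref{fig:triangle} is a commuting triangle of compact closed functors. Its substance is that $\W$, which is defined by plays and history-dependent strategies, respects the operations on games (Thm.~5.8 there).

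\begin{figure}[ht]
\centering
\begin{tikzcd}[column sep=large]
\F \arrow[rr,"\Real"] \arrow[dr,"\sem{-}"'] & & \opg \arrow[dl,"\W"]\\
& \Int(\Scott) &
\end{tikzcd}
\caption{Solving the game drawn by a diagram agrees with interpreting the diagram.}
\label{fig:triangle}
\end{figure}

\noindent\textbf{Contribution.}\;
We prove both statements (Thms.~\ref{thm:functor} and~\ref{thm:triangle}) without ever comparing the strategies of a composite game with those of its parts. The idea is to apply the semantic trace to the \emph{internal} positions of a game, as well as to its open ends. A game $\A$ with internal positions $Q$ has a \emph{one-step relation} $\partial\A$, which lists the moves available at each position. Unfolding the definitions shows that the solution $\Wr(\A)$ is $\tr_Q\partial\A$, and that $\partial$ commutes with feeding back a set $D$ of open ends. Hence
\[
\Wr(\tr_D\A)\;=\;\tr_Q\tr_D\partial\A\;=\;\tr_D\tr_Q\partial\A\;=\;\tr_D\Wr(\A).
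\]
Sequential composition is a special case of feedback, so it needs no argument of its own.

The middle equality holds in every traced symmetric monoidal category. It is therefore already needed for the bottom vertex of Fig.~\ref{fig:triangle} to exist, whichever proof of the theorem one follows. We nevertheless prove it from the definitions (Lem.~\ref{lem:laws}); this is the only place where infinite objects are cut or glued. We use no form of determinacy and no $\mu$-calculus formula for winning regions. The theorems of~\cite{WEAH21} that $\F$ is a free compact closed category and that $\Real$ is full are not needed either.

\medskip
\noindent\textbf{Organization.}\;
We recall the games in \S\ref{sec:games} and the diagrams in \S\ref{sec:language}. In \S\ref{sec:semantics}, we describe the semantic category and check two of its trace laws. The proof of the theorem is in \S\ref{sec:main}, and \S\ref{sec:conclusion} has closing remarks.

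\medskip
\noindent\textbf{Related Work.}\;
The framework and the theorem are due to~\cite{WEAH21}. That paper omits the proof that $\Wr$ is a traced functor, and derives the triangle from free compact closedness. We have not been able to consult the full version to which it refers, so our comparison is with the published text. Piedeleu~\cite{Piedeleu25} axiomatizes the equivalence induced by $\W$ and takes its functoriality from~\cite{WEAH21}. Watanabe~\cite{Watanabe25} gives a compositional algorithm for a variant semantics, Pareto fronts, in a development that uses positional determinacy and shortcut games. The analogue for mean payoff games~\cite{WEAH23} restricts to memoryless strategies, decomposes plays, and lifts the result to games by a change of base.

The ideas that we combine are classical. Viewing strategies as run-trees comes from alternating automata~\cite{MS87}. Obtaining behavior by iterating a one-step map, and compositionality from Beki\'c's identity~\cite{Bekic84}, is the method of iteration theories~\cite{BE93}; see~\cite{KSW02} for a monoidal version. Santocanale~\cite{Santocanale02} treats parity games as systems of fixed point equations in categories. Cutting plays at an interface and keeping one priority per segment, as in Lem.~\ref{lem:laws}, is familiar from games of bounded width~\cite{Obdrzalek03,FS11,BDK14}. The statement of that lemma also follows from~\cite[Prop.~4]{GM15}. What we add is the reduction of the theorem of~\cite{WEAH21} to these laws, by Lems.~\ref{lem:solution} and~\ref{lem:wires}.

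\medskip
\noindent\textbf{Notation.}\;
(i) We fix $M\in\mathbb{N}$; \emph{priorities} are elements of $\NM:=\{0,\dots,M\}$.
(ii) The \emph{weight} of a nonempty finite sequence of priorities is its maximum. The weight of an infinite sequence is the largest priority that occurs infinitely often.
(iii) The letters $C,D,X,Y$ denote finite sets. All our constructions commute with renaming along bijections, so we ignore the order and bracketing of disjoint unions $+$.
(iv) To obtain strict monoidal categories with natural numbers as objects, we restrict to the sets $[m]:=\{1,\dots,m\}$ and identify $[m]+[n]$ with $[m+n]$.
(v) TSMC stands for traced symmetric monoidal category.

\section{Open Parity Games and Their Categories}
\label{sec:games}

\begin{definition}[rightward open parity game]
A \emph{rightward open parity game} $\A\colon X\to Y$, or simply a \emph{game}, consists of a finite set $Q$ of \emph{internal positions}, \emph{roles} $\rho\colon Q\to\{\exists,\forall\}$, priorities $\omega\colon Q\to\NM$, and \emph{edges} $E\subseteq(Q+X)\times(Q+Y)$. Each \emph{entry} $x\in X$ must have exactly one successor, and each \emph{exit} $y\in Y$ exactly one predecessor. Entries and exits have priority $0$. Games that differ by a renaming of $Q$ are identified.
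\end{definition}

\begin{definition}[operations on games]
\label{def:operations}
(i) A bijection $f\colon X\to Y$ gives the game with $Q=\emptyset$ and edges $(x,f(x))$. Identities and swaps are of this form.
(ii) $\A\oplus\B$ is the disjoint union of $\A$ and $\B$.
(iii) For $\A\colon D+X\to D+Y$, the \emph{trace} $\tr_D\A\colon X\to Y$ keeps $Q$, $\rho$ and $\omega$. It has an edge from $s\in Q+X$ to $t\in Q+Y$ when $s\,E\,d_1\,E\cdots E\,d_k\,E\,t$ for some $k\ge0$ and $d_1,\dots,d_k\in D$.
(iv) For $\A\colon X\to D$ and $\B\colon D\to Y$, the \emph{sequential composition} $\A;\B$ fuses the edge of $\A$ into each $d\in D$ with the edge of $\B$ out of $d$. In other words,
\begin{equation}
\label{eq:seq}
\A;\B=\tr_D(\A\oplus\B).
\end{equation}
\end{definition}

These operations make games a strict TSMC $\ropg$. This is a statement about wiring only: the two sides of each axiom connect the same ends of the same games, and chains of edges may be contracted in any order.

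Games with open ends in both directions are obtained by the Int construction~\cite{JSV96}, of which we need the following. If $\C$ is a strict TSMC, then $\Int(\C)$ is a strict monoidal compact closed category. Its objects are pairs of objects of $\C$, the dual of $(X_+,X_-)$ is $(X_-,X_+)$, and
\[
\Int(\C)\big((X_+,X_-),(Y_+,Y_-)\big)=\C(X_+\otimes Y_-,\,Y_+\otimes X_-).
\]
All of its structure is given by fixed expressions in the operations of $\C$. So a traced symmetric strict monoidal functor $F$ induces a symmetric strict monoidal functor $\Int(F)$, which acts as $F$ on morphisms and preserves duals, units and counits.

\begin{definition}[$\opg$]
The category of \emph{open parity games} is $\opg:=\Int(\ropg)$.
\end{definition}

\section{The Graphical Language and Its Realization}
\label{sec:language}

\begin{definition}[graphical language $\F$]
The prop $\F$, written $\mathbb{F}(\Sigma^{\mathrm{opg}}_M,E^{\mathrm{opg}}_M)$ in~\cite{WEAH21}, is the strict symmetric monoidal category with the following presentation. Its objects are the words over $\{\dr,\dl\}$. Its generators are $d_\dr\colon\varepsilon\to\dr\dl$, $e_\dr\colon\dl\dr\to\varepsilon$, and a \emph{node} $\nd{r}{p}\colon w\to u$ for all words $w,u$, roles $r$ and priorities $p$. Its equations are
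\[
(e_\dr\oplus\id_\dl)\circ(\id_\dl\oplus d_\dr)=\id_\dl,
\qquad
(\id_\dr\oplus e_\dr)\circ(d_\dr\oplus\id_\dr)=\id_\dr .
\]
The \emph{inputs} of $\nd{r}{p}$ are the letters $\dr$ of $w$ and $\dl$ of $u$; the remaining letters are its \emph{outputs}.
\end{definition}

Let $\C$ be a strict TSMC whose objects are the natural numbers under addition. Suppose that $V$ assigns a morphism in $\C(m,k)$ to each node with $m$ inputs and $k$ outputs. The two equations hold for the unit and counit of any dual pair. Hence there is a unique symmetric strict monoidal functor $\langle V\rangle\colon\F\to\Int(\C)$ that agrees with $V$ on nodes, sends $\dr,\dl$ to $(1,0),(0,1)$, and sends $d_\dr,e_\dr$ to the unit and counit.

\begin{definition}[realization functor $\Real$]
We set $\Real:=\langle V\rangle\colon\F\to\opg$, where $V(\nd{r}{p})$ has one internal position, of role $r$ and priority $p$, with an edge from every entry and an edge to every exit.
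\end{definition}

\begin{remark}
\label{rem:iso}
In~\cite{WEAH21}, a functor out of $\F$ is specified only up to isomorphism, as a compact closed functor $F$ with $F(\dr)=(1,0)$ and $F(\mathrm{n})\circ\phi_w=\phi_u\circ V(\mathrm{n})$ for each node $\mathrm{n}\colon w\to u$. Here $\phi_w\colon\langle V\rangle(w)\to F(w)$ is built from the monoidal structure of $F$ and the unique isomorphism of duals $(0,1)\cong F(\dl)$ that respects units and counits. Thus $\phi$ is monoidal, and it is natural with respect to nodes, $d_\dr$, $e_\dr$ and symmetries. These generate $\F$, so $\phi$ is a monoidal natural isomorphism $\langle V\rangle\simeq F$. Nothing is lost by working with $\langle V\rangle$.
\end{remark}

\section{The Semantic Category and Its Trace}
\label{sec:semantics}

The objects of $\Scott$ are finite preorders, but the functors of Fig.~\ref{fig:triangle} involve only discrete ones. We write $\Sem$ for the full subcategory on these and describe it explicitly. For a relation $R\subseteq P(\NM\times Y)\times X$, let $\up R:=\{(T,x)\mid (U,x)\in R\text{ for some }U\subseteq T\}$.

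\begin{definition}[semantic category $\Sem$]
\label{def:sem}
A morphism $X\to Y$ is a relation $R\subseteq P(\NM\times Y)\times X$ with $R=\up R$.
(i) A bijection $f\colon X\to Y$ gives the morphism $\up\{(\{(0,f(x))\},x)\mid x\in X\}$. Identities and swaps are of this form.
(ii) $R\oplus S:=\up(R\cup S)$.
(iii) For $R\colon X\to D$ and $S\colon D\to Y$, the composite $R;S$ is the upward closure of the set of pairs
\[
\big(\{(\max(p,q),y)\mid (p,d)\in U,\ (q,y)\in T_{p,d}\},\ x\big)
\]
where $(U,x)\in R$, and $(T_{p,d},d)\in S$ for each $(p,d)\in U$.
\end{definition}

Item (iii) is the Kleisli composite $R\circ{!_M}S\circ\delta^{!_M}$ of~\cite[\S4]{WEAH21} written out. Indeed, $\delta^{!_M}$ relates $T$ to $Z$ when $(\max(p,q),y)\in T$ for all $(p,T')\in Z$ and $(q,y)\in T'$, and ${!_M}S$ relates $Z$ to $U$ when each $(p,d)\in U$ has some $(p,T')\in Z$ with $(T',d)\in S$.

\begin{definition}[run, trace]
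\label{def:run}
Let $R\colon D+X\to D+Y$ and $x\in X$. Consider a possibly infinite tree $\psi$ with a priority on each edge and a label $\ell(v)$ on each node $v$. The root is labeled $x$, and the other nodes are labeled in $D+Y$; those labeled in $Y$ are \emph{exit nodes}. Let $\suc(v)$ be the set of pairs $(p,\ell(v'))$ such that $v$ has an edge of priority $p$ to a child $v'$. We call $\psi$ a \emph{$D$-run} of $R$ from $x$ if
\begin{itemize}
\item[(R1)] exit nodes have no children, and $(\suc(v),\ell(v))\in R$ at every other node $v$;
\item[(R2)] every infinite branch has even weight.
\end{itemize}
Let $\leaves(\psi)$ be the set of pairs $(p,\ell(v))$ where $v$ is an exit node and $p$ is the weight of the path from the root to $v$. The \emph{trace} of $R$ is
\[
\tr_DR:=\up\{(\leaves(\psi),x)\mid x\in X,\ \psi\text{ is a $D$-run of $R$ from }x\}.
\]
\end{definition}

This is the operator $\tr^{\mathbf{GM}}$ of~\cite[Defs.~4.6 and~4.7]{WEAH21}, with the priority of each node moved to its incoming edge. The closure $\up$ is absent there but changes nothing, since any $(p,y)$ can be added to $\leaves(\psi)$ by attaching one more exit node to the root.

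\begin{remark}[tight runs]
\label{rem:tight}
Suppose $R=\up R_0$. Call a run \emph{tight} for $R_0$ if, at each non-exit node $v$, we have $(\suc(v),\ell(v))\in R_0$ and distinct children give distinct elements of $\suc(v)$. Any run becomes tight if we delete superfluous children, with their subtrees, from the root downwards. This can only shrink $\leaves(\psi)$, so tight runs suffice to compute $\tr_DR$. In particular, it does not matter whether infinite branching is allowed.
\end{remark}

That $\Sem$ is a TSMC follows from~\cite[Prop.~4]{GM15}, and it is presupposed by Fig.~\ref{fig:triangle}. We use only the two laws below, which we prove directly. The remaining laws will come out as a by-product (Rem.~\ref{rem:traced}).

\begin{lemma}[two trace laws]
\label{lem:laws}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] $R;S=\tr_D(R\oplus S)$ for $R\colon X\to D$ and $S\colon D\to Y$.
\item[\textup{(ii)}] $\tr_D\tr_CR=\tr_{C+D}R=\tr_C\tr_DR$ for $R\colon C+D+X\to C+D+Y$.
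\end{itemize}
\end{lemma}

\begin{proof}
(i) A $D$-run that is tight for $R\cup S$ has height at most two. It is exactly a choice of sets $U$ and $T_{p,d}$ as in Def.~\ref{def:sem}(iii), and its leaves form the set displayed there.

(ii) By symmetry it suffices to prove the first equality. To \emph{contract} a finite path is to replace it by one edge carrying its weight. Cutting a finite or infinite path into finite blocks and contracting each block preserves its weight.

Let $\psi$ be a $(C+D)$-run of $R$. Mark its root and its nodes labeled in $D+Y$. For each marked non-exit node $v$, the part $\psi_v$ of $\psi$ that starts at $v$ and stops at the next marked nodes is a $C$-run of $R$ from $\ell(v)$. Let $\chi$ be the tree of marked nodes, with the paths between consecutive ones contracted. In $\chi$ we have $\suc(v)=\leaves(\psi_v)$, so $\chi$ satisfies (R1) for $\tr_CR$. As contraction preserves weights, $\chi$ satisfies (R2) and $\leaves(\chi)=\leaves(\psi)$.

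Conversely, let $\chi$ be a $D$-run of $\tr_CR$. For each non-exit node $v$ of $\chi$, choose a $C$-run $\psi_v$ of $R$ from $\ell(v)$ with $\leaves(\psi_v)\subseteq\suc(v)$. By this inclusion, each exit node $z$ of $\psi_v$ can be matched with a child $z'$ of $v$ that has the same label and whose incoming edge carries the weight of the path to $z$. Start with the piece chosen for the root. At each of its exit nodes $z$ labeled in $D$, graft a fresh copy of $\psi_{z'}$, identifying the root of the copy with $z$, and repeat in every new copy. The resulting tree $\psi$ satisfies (R1) because the pieces do. An infinite branch of $\psi$ either eventually stays in one piece or contracts to an infinite branch of $\chi$, so its weight is even. Hence $\psi$ is a $(C+D)$-run of $R$. A path to an exit node of $\psi$ contracts to such a path in $\chi$, so $\leaves(\psi)\subseteq\leaves(\chi)$.
\end{proof}

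\begin{definition}[interpretation functor $\sem{-}$]
\label{def:interpretation}
We set $\sem{-}:=\langle V\rangle\colon\F\to\Int(\Sem)\subseteq\Int(\Scott)$, where for a node with $m$ inputs and $k$ outputs
\begin{align*}
V(\nd{\exists}{p})&:=\{(T,i)\mid i\in[m],\ (p,j)\in T\text{ for some }j\in[k]\},\\
V(\nd{\forall}{p})&:=\{(T,i)\mid i\in[m],\ (p,j)\in T\text{ for all }j\in[k]\}.
\end{align*}
\end{definition}

\section{One-Step Relations and the Winning Position Functor}
\label{sec:main}

\subsection{The Solution of a Game as a Trace}

Let $\A\colon X\to Y$ be a game. A \emph{play} is a maximal path from an entry. A play that ends in an exit $y$ and has weight $p$ has \emph{outcome} $(p,y)$. A play is \emph{won} by $\exists$ if it ends in a $\forall$-position, or is infinite and of even weight. A \emph{strategy} of a player chooses a successor, whenever there is one, for each finite path of internal positions that ends in a position of that player. Strategies see the whole history. So the plays that an $\exists$-strategy $\tau$ produces against the $\forall$-strategies are exactly the plays \emph{consistent} with $\tau$, namely those that follow $\tau$ at $\exists$-positions. With this, \cite[Defs.~5.1--5.5]{WEAH21} read as follows.

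\begin{definition}[solution $\Wr$]
An $\exists$-strategy $\tau$ \emph{enforces} $T\subseteq\NM\times Y$ from $x\in X$ if every play from $x$ consistent with $\tau$ is won by $\exists$ or has its outcome in $T$. The morphism $\Wr(\A)\colon X\to Y$ of $\Sem$ is
\[
\Wr(\A):=\{(T,x)\mid\text{some $\exists$-strategy enforces $T$ from $x$}\}.
\]
\end{definition}

\begin{definition}[one-step relation $\partial\A$]
For $s\in Q+X$, let $N(s):=\{(\omega(s),t)\mid s\,E\,t\}$. If $s$ is an $\exists$-position, the \emph{moves} at $s$ are the singleton subsets of $N(s)$. Otherwise the only move at $s$ is $N(s)$ itself. We set
\[
\partial\A:=\up\{(U,s)\mid U\text{ is a move at }s\}\ \colon\ Q+X\to Q+Y .
\]
\end{definition}

Tightness of runs of $\partial\A$ will always refer to this set of moves. We now trace $\partial\A$ in two ways, first over the internal positions and then over open ends.

\begin{lemma}[tracing positions]
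\label{lem:solution}
$\Wr(\A)=\tr_Q\partial\A$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ enforces $T$ from $x$. Form the tree of nonempty finite prefixes of the plays from $x$ consistent with $\tau$. Label each prefix by its last position $s$, and give its outgoing edges priority $\omega(s)$. No such play ends in an $\exists$-position, so the children of every non-exit node form a move. The infinite branches are plays won by $\exists$, and the exit nodes record the outcomes. The tree is thus a $Q$-run of $\partial\A$ with leaves in $T$.

Conversely, take a tight $Q$-run from $x$ with leaves in $T$. Siblings have distinct labels, so a node is determined by the sequence of labels leading to it, which is a path in $\A$. If that path ends in an $\exists$-position, the node has exactly one child; let $\tau$ choose its label. On all other paths let $\tau$ choose arbitrarily. At the root and at $\forall$-positions all successors appear as children, so every play from $x$ consistent with $\tau$ is a branch of the run. Such a play ends in a $\forall$-position, or has its outcome in $T$, or is infinite and won by (R2). Hence $\tau$ enforces $T$.
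\end{proof}

\begin{lemma}[tracing open ends]
\label{lem:wires}
$\partial(\tr_D\A)=\tr_D\partial\A$ for $\A\colon D+X\to D+Y$.
\end{lemma}

\begin{proof}
Fix $s\in Q+X$. Starting from a successor $t$ of $s$, follow the unique outgoing edges while in $D$. No element of $D$ is met twice, since the first one to recur would have two predecessors. The path therefore stops at some $\hat t\in Q+Y$, where $\hat t=t$ if $t\notin D$. These $\hat t$ are the successors of $s$ in $\tr_D\A$. So the moves at $s$ in $\tr_D\A$ are the sets $\hat U:=\{(p,\hat t)\mid(p,t)\in U\}$, for $U$ a move at $s$ in $\A$.

The only move at $d\in D$ leads to the successor of $d$ with priority $0$. A tight $D$-run of $\partial\A$ from $s$ is thus just a move $U$ at $s$, with each $(p,t)\in U$ prolonged to $\hat t$ by edges of priority $0$. Its set of leaves is $\hat U$.
\end{proof}

\subsection{The Compositionality Theorem}

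\begin{theorem}
\label{thm:functor}
$\Wr$ is a traced symmetric strict monoidal functor $\ropg\to\Sem\subseteq\Scott$.
\end{theorem}

\begin{proof}
In the game of a bijection $f$, the only play from $x$ has outcome $(0,f(x))$. So $\Wr$ preserves identities and swaps. It preserves $\oplus$ because a play stays in the summand where it starts. The games $\A$ and $\tr_D\A$ have the same internal positions $Q$, so Lems.~\ref{lem:solution}, \ref{lem:wires}, \ref{lem:laws}(ii) and~\ref{lem:solution} give, in this order,
\[
\Wr(\tr_D\A)=\tr_Q\partial(\tr_D\A)=\tr_Q\tr_D\partial\A=\tr_D\tr_Q\partial\A=\tr_D\Wr(\A).
\]
Finally, by~\eqref{eq:seq} and Lem.~\ref{lem:laws}(i),
\[
\Wr(\A;\B)=\Wr\big(\tr_D(\A\oplus\B)\big)=\tr_D\big(\Wr(\A)\oplus\Wr(\B)\big)=\Wr(\A);\Wr(\B).\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:traced}
The proof that $\Wr$ preserves the operations did not assume that $\Sem$ is a TSMC, and in fact implies it. Every $R\colon X\to Y$ is the solution of an acyclic game (compare the shortcut games of~\cite{Watanabe25}): after the entry $x$, player $\exists$ picks $U$ with $(U,x)\in R$; player $\forall$ picks $(p,y)\in U$; and the play passes through a position of priority $p$ to the predecessor of the exit $y$. All other priorities are $0$. Thus $\Wr$ is surjective on each hom-set, and the TSMC axioms, being equations, pass from $\ropg$ to $\Sem$.
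\end{remark}

\begin{definition}[winning position functor $\W$]
We set $\W:=\Int(\Wr)$.
\end{definition}

\begin{theorem}[{\cite[Thm.~5.10]{WEAH21}}]
\label{thm:triangle}
$\W$ is a compact closed functor, and $\sem{-}\simeq\W\circ\Real$. For the strict functors $\Real$ and $\sem{-}$ defined above, the two sides are equal.
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:functor}, $\W$ is symmetric strict monoidal and preserves duals, units and counits. So $\W\circ\Real$ and $\sem{-}$ are symmetric strict monoidal functors that agree on $\dr$, $\dl$, $d_\dr$ and $e_\dr$. It remains to compare them on a node of priority $p$ with $k$ outputs. If its role is $\exists$, a strategy picks an exit $j$ and enforces exactly the sets containing $(p,j)$; for $k=0$ nothing is enforced. If its role is $\forall$, player $\exists$ has no choice and enforces exactly the sets containing $(p,j)$ for all $j\in[k]$, also for $k=0$. These are the relations of Def.~\ref{def:interpretation}. The two functors agree on all generators and are therefore equal. By Rem.~\ref{rem:iso}, any other choice of $\Real$ and $\sem{-}$ allowed in~\cite{WEAH21} gives isomorphic functors.
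\end{proof}

\begin{example}
Let $\A\colon\{d,x\}\to\{d,y\}$ be the realization of a $\forall$-node of priority $p$, and call its internal position $q$. Writing a relation by its minimal sets, we have
\begin{align*}
\partial\A&: & x,d&\mapsto\{(0,q)\}, & q&\mapsto\{(p,d),(p,y)\};\\
\tr_{\{d\}}\partial\A&: & x&\mapsto\{(0,q)\}, & q&\mapsto\{(p,q),(p,y)\};\\
\tr_{\{q\}}\partial\A&: & x,d&\mapsto\{(p,d),(p,y)\}.
\end{align*}
The second line is the one-step relation of the game in which $q$ has a self-loop. The third line is $\Wr(\A)$, the interpretation of the node. Tracing out $q$ in the second line solves the looped game directly, and tracing out $d$ in the third solves it compositionally. Both give $x\mapsto\{(p,y)\}$ if $p$ is even, and the empty relation if $p$ is odd.
\end{example}

\section{Conclusions and Future Work}
\label{sec:conclusion}

Solving an open parity game and connecting its open ends are two traces of one relation, and the compositionality theorem of~\cite{WEAH21} says that they commute. Apart from direct checks on bijections, sums and single nodes, strategies entered only in Lem.~\ref{lem:solution}, which concerns one game at a time.

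The exchange of traces used two properties of the parity condition: it ignores finite prefixes, and it is unaffected by contracting finite blocks. It would be natural to try the same argument on other objectives with these properties. Mean payoff seems to need more, since the running average can dip inside a long block without this showing in the sum and length of the block.

\end{document}
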